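# A short proof that the Lasso's limiting support size decreases and its limiting risk is quasi-convex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mousavi, Maleki and Baraniuk proved that, for Gaussian designs in the proportional limit, the support size of the Lasso is strictly decreasing in the regularization parameter and its mean squared error is quasi-convex and bowl-shaped. We give a short proof of both results. After the state evolution equation is rewritten with Stein's risk formula, the main sign computation becomes a $2\times2$ determinant whose entries have evident signs. The rest follows from a scaling identity and the fact that $te^{\alpha t}$ increases with $\alpha$.

## 1. Setting and result

Let $y=Ax_0+w$, where $A\in\mathbb R^{n\times N}$ has independent $N(0,1/n)$ entries and $n/N\to\delta\in(0,\infty)$. The instances form a *converging sequence*: the empirical distributions of the entries of $x_0$ and $w$ converge weakly, together with their second moments. Let $X$ have the limiting law of the signal, and let $\sigma^2=\lim\|w\|^2/n$. For $\lambda>0$ put

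$$\hat x_\lambda=\arg\min_x\ \tfrac12\|y-Ax\|^2+\lambda\|x\|_1 .$$

Let $\eta(t;\theta)=\operatorname{sign}(t)(|t|-\theta)_+$. Let $Z$ be standard normal and independent of $X$, with density $\phi$. The state evolution equations for $\tau,\alpha>0$ are

$$
\tau^2=\sigma^2+\frac1\delta\,\mathbb E\big(\eta(X+\tau Z;\alpha\tau)-X\big)^2,\qquad
\lambda=\alpha\tau\Big(1-\frac1\delta\,\mathbb P(|X+\tau Z|>\alpha\tau)\Big).\tag{1}
$$

Our starting point is the same as that of [1]: the limit theorem of Bayati and Montanari [3]. It gives, almost surely,

$$
\frac{\|\hat x_\lambda\|_0}{N}\to d(\lambda):=\mathbb P(|X+\tau Z|>\alpha\tau),\qquad
\frac{\|\hat x_\lambda-x_0\|^2}{N}\to M(\lambda):=\delta(\tau^2-\sigma^2),\tag{2}
$$

where $(\tau,\alpha)$ solves (1). The appendix states this input precisely and extends it to the boundary cases $\sigma=0$ and $X=0$. We use it only to identify the limits. The proof of the following theorem is self-contained.

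**Theorem.** *Assume $0<\sigma^2+\mathbb EX^2<\infty$. For each $\lambda>0$, system (1) has exactly one solution. The functions $d$ and $M$ are continuously differentiable, and:*

**(a)** *$d(\lambda)<\delta$ and $d'(\lambda)<0$ for all $\lambda>0$.*

**(b)** *There is $\lambda_*\in[0,\infty]$ such that $M'<0$ on $(0,\lambda_*)$ and $M'>0$ on $(\lambda_*,\infty)$. In particular, $M$ is quasi-convex.*

**(c)** *$\lambda_*<\infty$ if and only if $\mathbb P(X\ne0)>0$. If $\sigma>0$, then $\lambda_*>0$.*

Thus $M$ is bowl-shaped, with a unique minimizer, whenever $\mathbb P(X\neq0)>0$. Without noise the minimizer may be the endpoint $0$, where $M(0):=M(0+)$. Section 4 shows that this endpoint must be allowed, and that the trivial case $\sigma^2+\mathbb EX^2=0$ must be excluded from (a).

### Previous work

The monotonicity, quasi-convexity and bowl shape are due to Mousavi, Maleki and Baraniuk [1, Theorems 2.6 and 2.8]. They reappear in [2], with uniqueness of the minimizer. I know of no proof by a different route. The proof in [1] has three main parts:

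1. It computes $d\tau/d\alpha$ as a ratio of Gaussian integrals, then expands and regroups the derivative of the support size.
2. It proves $d\lambda/d\alpha>0$ by a second expansion and integration by parts.
3. It proves that the risk of soft thresholding is bowl-shaped by differentiating a ratio of integrals, following Johnstone, and then estimating tails.

For $\sigma>0$, unique solvability of (1) is known [3, 4].

### What is new

The contribution is the proof. The three parts above are replaced by the short formulas (6), (7) and (9). We also treat two points that the argument in [1] passes over: the normalized signal $X/\tau$ changes along the path, and the best threshold must be shown to correspond to a positive $\lambda$.

Stein's risk formula for soft thresholding is classical [5, 6], and was used in [2, 7] to estimate risk from data. The main observation here is that it also makes the monotonicity of the support size immediate. The integral expression behind (9) appears in [1]. Our change there is to normalize by a Gaussian factor, which removes the ratio argument.

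## 2. Proof

We use one elementary fact.

**Crossing principle.** *Let $f$ be differentiable on $(0,\infty)$, with $f'>0$ at every zero. Then $f$ has at most one zero. If it has one, $f$ is negative before it and positive after it.*

Indeed, $f$ is negative just before a zero and positive just after it. It cannot return to zero, since $f'\le0$ at the first return.

### 2.1 Two identities

We work in the variables $s=1/\tau$ and $\alpha$. Subscripts denote partial derivatives. Put

$$Y=sX+Z,\qquad \Delta=\eta(Y;\alpha)-sX,\qquad D(s,\alpha)=\mathbb P(|Y|>\alpha).$$

Then (1) reads $F=\delta$, $\Lambda=\lambda$, where

$$F=\delta\sigma^2s^2+\mathbb E\Delta^2,\qquad \Lambda=\frac\alpha s\Big(1-\frac D\delta\Big).$$

We have

$$D=\sum_\pm\mathbb E\int_{-\infty}^{\pm sX}\phi(t-\alpha)\,dt,\qquad
D_s=\mathbb E\big[X\big(\phi(\alpha-sX)-\phi(\alpha+sX)\big)\big].\tag{3}$$

Since $\mathbb EX^2<\infty$, the function $D$ is $C^2$, up to and including $\alpha=0$. Clearly $D_\alpha<0$. For $s,\alpha>0$, the integrand in $D_s$ is positive whenever $X\ne0$. So $D_s\ge0$, with strict inequality unless $X=0$ almost surely.

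**Stein's formula.** Gaussian integration by parts gives $\mathbb E[Z\Delta]=\mathbb E[Z\eta(Y;\alpha)]=D$. Also $Z-\Delta=\psi(Y)$, where $\psi$ clips its argument to $[-\alpha,\alpha]$. Squaring gives $\mathbb E\psi(Y)^2=1-2D+\mathbb E\Delta^2$. Hence

$$F=G+2D-1,\qquad G:=\delta\sigma^2s^2+\mathbb E\min(Y^2,\alpha^2)=\delta\sigma^2s^2+\int_0^\alpha 2t\,D(s,t)\,dt.\tag{4}$$

The last expression shows that $G_\alpha>0$. It also shows that $G_s>0$, because $\sigma$ and $X$ do not both vanish. In particular, $F_s>0$.

**Scaling.** Let $I=\mathbf 1\{|Y|>\alpha\}$. The error $\Delta$ is homogeneous of degree one in $(s,\alpha,Z)$, and $\partial\Delta/\partial Z=I$. So $s\Delta_s+\alpha\Delta_\alpha=\Delta-ZI$ almost surely. Since $\Delta$ is $(1+|X|)$-Lipschitz in $(s,\alpha)$, we may differentiate under the expectation to get

$$sF_s+\alpha F_\alpha=2F-2\,\mathbb E[Z\Delta I].$$

Now $\Delta I=\eta(Y;\alpha)-sXI$. Also $\mathbb E[XZI]=D_s$, by (3) and $\int_c^\infty z\phi(z)\,dz=\phi(c)$. Therefore

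$$sF_s+\alpha F_\alpha=2(F-D)+2sD_s.\tag{5}$$

### 2.2 The support size: part (a)

For a function $f(s,\alpha)$, write

$$\dot f=F_sf_\alpha-F_\alpha f_s .$$

This is a derivative along the level curves of $F$, and it is also the Jacobian determinant of $(F,f)$. When we substitute (4) into $\dot D$, the terms $2D_sD_\alpha$ cancel:

$$\dot D=G_sD_\alpha-G_\alpha D_s<0.\tag{6}$$

Consider any solution of (1). There $D<\delta=F$, because $\lambda>0$. By (5), the threshold $\theta=\alpha/s$ satisfies

$$\dot\theta=\frac{sF_s+\alpha F_\alpha}{s^2}=\frac{2(\delta-D+sD_s)}{s^2}>0.\tag{7}$$

Since $\Lambda=\theta(1-D/\delta)$, it follows that

$$\dot\Lambda=\dot\theta\,(1-D/\delta)-\theta\dot D/\delta>0.\tag{8}$$

The solution exists and is unique for each $\lambda>0$. This fact is quoted in [1], and Section 3 deduces it from (8). By (8) and the inverse function theorem, the solution is a $C^1$ function of $\lambda$, and along it

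$$\frac{df}{d\lambda}=\frac{\dot f}{\dot\Lambda}$$

for every $C^1$ function $f$. Thus $d=D<\delta$ and $d'=\dot D/\dot\Lambda<0$. ∎

### 2.3 The risk: part (b)

Since $M=\delta(s^{-2}-\sigma^2)$ and $\dot s=-F_\alpha$, the derivative $M'$ has the sign of $F_\alpha$. By (4), $F_\alpha=2(\alpha D+D_\alpha)$. Applying $\alpha+\partial_\alpha$ to $\phi(t-\alpha)$ multiplies it by $t$. So (3) gives

$$H(s,\alpha):=\tfrac12e^{\alpha^2/2}F_\alpha=\sum_\pm\mathbb E\int_{-\infty}^{\pm sX}t\,e^{\alpha t}\phi(t)\,dt.\tag{9}$$

Differentiating in $\alpha$ turns the factor $t$ into $t^2$, so $H_\alpha>0$.

Wherever $H=0$ we have $F_\alpha=0$, and hence $\dot H=F_sH_\alpha>0$. The crossing principle therefore applies to $H$ as a function of $\lambda$ along the path. Since $M'$ has the sign of $H$, this proves (b). Here $\lambda_*=0$ if $H$ is always positive on the path, and $\lambda_*=\infty$ if it is always negative. ∎

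### 2.4 The minimizer: part (c)

The integrand in (9) has the sign of $t$. So $H$ is nondecreasing in $s$ as well as in $\alpha$. If $X=0$ almost surely, then $H<0$ everywhere and $\lambda_*=\infty$.

Let $\mathbb P(X\neq0)>0$, and suppose that $\lambda_*=\infty$. Then $s$ increases with $\lambda$. For $\lambda\ge1$ we get $s\ge s_1:=s(1)$ and $\alpha\ge\lambda s\ge\lambda s_1$. Hence

$$0>H(s,\alpha)\ge H(s_1,\lambda s_1).$$

But the right side tends to $+\infty$ with $\lambda$: in (9), the part with $t<0$ stays bounded and the part with $t>0$ diverges by monotone convergence. So $\lambda_*<\infty$.

Let $\sigma>0$, and suppose that $\lambda_*=0$, so that $F_\alpha>0$ along the path. By (4) and (5),

$$2(\delta-D)=sG_s+\alpha F_\alpha\ge2\delta\sigma^2s^2,\qquad\text{that is,}\qquad\lambda\ge\sigma^2s\alpha .$$

As $\lambda\downarrow0$, $s$ increases, so $\alpha\to0$. Also $s\le1/\sigma$, because $F=\delta$. Hence

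$$0<H(s,\alpha)\le H(1/\sigma,\alpha)\longrightarrow H(1/\sigma,0)=D_\alpha(1/\sigma,0)<0,$$

a contradiction. So $\lambda_*>0$. ∎

## 3. Existence and uniqueness

We include this step so that no property of (1) is borrowed.

Fix $\lambda>0$. The equation $\Lambda=\lambda$ is equivalent to

$$D+\delta\lambda s/\alpha=\delta.$$

The left side has positive $s$-derivative and negative $\alpha$-derivative, and it falls from $\infty$ to $0$ as $\alpha$ runs over $(0,\infty)$. So the equation defines an increasing $C^1$ function $\alpha=a(s)$ on $(0,\infty)$. On its graph $D<\delta$, so $\Lambda_\alpha>0$.

Solutions of (1) correspond to zeros of $k(s)=F(s,a(s))-\delta$. At a zero, $k'=\dot\Lambda/\Lambda_\alpha>0$ by (8). The crossing principle gives uniqueness. For existence, we show that $k$ takes both signs.

*Large $s$.* By (4) and $a(s)\ge\lambda s$,

$$\liminf_{s\to\infty}\frac{k(s)}{s^2}\ge\delta\sigma^2+\mathbb E\min(X^2,\lambda^2)>0.$$

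*Small $s$.* We have $\eta(Y;\alpha)\psi(Y)\ge0$ and $\mathbb E[X\psi(Z)]=0$, and $\psi$ is 1-Lipschitz. Therefore

$$\mathbb E\Delta^2-D=-\mathbb E[\Delta\psi(Y)]\le s\,\mathbb E\big[X(\psi(Y)-\psi(Z))\big]\le s^2\,\mathbb EX^2 .$$

For $s\le1$ this gives

$$k(s)=(F-D)-(\delta-D)\le s^2(\delta\sigma^2+\mathbb EX^2)-\frac{\delta\lambda s}{a(1)},$$

which is negative for small $s$. This completes the proof of the theorem. ∎

## 4. The two conventions are necessary

**The trivial case.** If $x_0=0$ and $w=0$, then $\hat x_\lambda=0$ for all $\lambda$, so strict decrease fails. More generally, both limits in (2) are zero whenever $\sigma^2+\mathbb EX^2=0$ (see the appendix). Quasi-convexity and $d\le\delta$ are then trivial.

**The endpoint $\lambda_*=0$.** Let $\sigma=0$ and $p=\mathbb P(X\ne0)>0$. Since $|\Delta|\le|Z|+\alpha$,

$$F(s,\alpha)\le\mathbb E\,\eta(Z;\alpha)^2+p\,\mathbb E(|Z|+\alpha)^2 .$$

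Choose $\alpha_1$ large and then $p$ small, so that $F(s,\alpha_1)<\delta$ for all $s$. At a point of the path with $H=0$, the value $\alpha$ would minimize $F(s,\cdot)$, because $H_\alpha>0$. This would give $\delta=F(s,\alpha)\le F(s,\alpha_1)<\delta$. So there is no such point, and (c) forces $\lambda_*=0$.

## Appendix. The limit theorem and its boundary cases

This appendix concerns only the input (2), which [1] quotes without proof. It is not used in Sections 2 and 3.

Fix $\lambda$, write $\hat x=\hat x_\lambda$, and put

$$\theta=\alpha\tau,\qquad g=A^{\mathsf T}(y-A\hat x)/\lambda,\qquad u=\hat x+\theta g.$$

The optimality conditions say that $g\in\partial\|\hat x\|_1$, so $\hat x=\eta(u;\theta)$. We use the result of [3] in the form recorded in [4, Section 1]; see also [7].

**Limit theorem.** *Suppose $\sigma>0$ and $\mathbb P(X\ne0)>0$. Almost surely, the empirical law of the pairs $(u_i,x_{0,i})$ converges in 2-Wasserstein distance to the law of $(X+\tau Z,X)$.*

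This implies (2), since $\eta$ is Lipschitz and $X+\tau Z$ has no atoms. It is remarked in [3] that the boundary cases follow by continuity. Here are the details. All bounds below hold almost surely for large $N$, including the standard bound $\|A\|\le C$.

**A standard bound on sparse vectors.** For $0<\delta'<\delta$ there is $c>0$ such that

$$\|Av\|\ge c\|v\|\quad\text{whenever }\|v\|_0\le\delta'N.\tag{10}$$

Indeed, the unit vectors with this sparsity have a $c$-net of size at most $2^N(3/c)^{\delta'N}$. For a fixed unit vector, the chi-square Chernoff bound gives $\mathbb P(\|Av\|\le t)\le(2t)^n$. Take $t=(C+1)c$. For small $c$ the union bound over the net is summable in $N$, and (10) follows.

**Exactly one of $\sigma$ and $X$ vanishes.** Add $\varepsilon>0$ to every entry of $w$ or of $x_0$, respectively, and mark the new quantities with a superscript $\varepsilon$. The limit theorem applies to the new instances. By (8), the implicit function theorem and uniqueness, $(\tau^\varepsilon,\theta^\varepsilon)\to(\tau,\theta)$ as $\varepsilon\to0$.

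The residual $y-A\hat x$ is the projection of $y$ onto the convex set $\{z:\|A^{\mathsf T}z\|_\infty\le\lambda\}$. So both the residual and the fit $A\hat x$ are 1-Lipschitz in $y$, and

$$\|g-g^\varepsilon\|+\|A(\hat x-\hat x^\varepsilon)\|=O(\varepsilon\sqrt N).$$

Since $d(\lambda)<\delta$, we can choose $\kappa\in(0,1)$ and $\delta'<\delta$ with $\mathbb P(|X+\tau Z|\ge(1-\kappa)\theta)<\delta'$. If $\hat x_i\ne\hat x_i^\varepsilon$, then $|g_i|=1$ or $|g_i^\varepsilon|=1$. Hence

$$|g_i-g_i^\varepsilon|\ge\kappa\qquad\text{or}\qquad|u_i^\varepsilon|\ge(1-\kappa)\theta^\varepsilon .$$

The first alternative holds for $O(\varepsilon^2N)$ indices, and the limit theorem counts the indices satisfying the second. So $\|\hat x-\hat x^\varepsilon\|_0\le\delta'N$ for small $\varepsilon$. By (10), $\|\hat x-\hat x^\varepsilon\|=O(\varepsilon\sqrt N)$, and therefore

$$\|u-u^\varepsilon\|/\sqrt N\le O(\varepsilon)+|\theta-\theta^\varepsilon|.$$

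Letting $\varepsilon\to0$ along a sequence proves the limit theorem for the original instances.

**Both vanish.** Now $\|y\|^2=o(N)$. Comparison with $y=0$ gives $\|\hat x\|_0\le\|g\|^2=o(N)$ and $\|A\hat x\|^2=o(N)$. By (10), $\|\hat x\|^2=o(N)$. So both limits are zero.
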